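\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Well generated homotopy categories: an elementary proof]{An elementary proof of \v S\v tov\'\i\v cek's theorem on well generated homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Htp}{\mathbf{K}}
\newcommand{\ModA}{\mathrm{Mod}\text{-}\A}
\newcommand{\FlatA}{\mathrm{Flat}\text{-}\A}
\newcommand{\ModR}{\mathrm{Mod}\text{-}R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Img}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
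\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
\v S\v tov\'\i\v cek proved that the homotopy category $\Htp(\B)$ of a finitely accessible additive category $\B$ is locally well generated, and that it is well generated exactly when $\B$ is pure semisimple. In that case it is $\aleph_1$--well generated, and even compactly generated if $\B$ has products. We prove all of this directly from the definitions, by working with complexes and their elements. The argument needs no Brown representability, no localization theory and no structure theory of perfect rings.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give an elementary proof of the following result of \v S\v tov\'\i\v cek \cite[Theorems 4.3 and 5.2]{St}.

\begin{quote}
Let $\B$ be a finitely accessible additive category. Every set of objects of $\Htp(\B)$ generates a well generated localizing subcategory. The whole of $\Htp(\B)$ is well generated if and only if it is $\aleph_1$--well generated, if and only if $\B$ is pure semisimple. When $\B$ has products, these conditions also amount to compact generation of $\Htp(\B)$.
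\end{quote}

The original proof draws on several substantial theorems. The first assertion is deduced from the localization theory of well generated categories \cite{N}, \cite[7.2.1]{Kr}. The necessity of pure semisimplicity uses Brown representability. For its sufficiency, one combines an extension of Kaplansky's decomposition theorem, a theorem of Guil Asensio, Izurdiaga and Torrecillas, and Bass' description of perfect rings (see \cite[Proposition 4.4]{St}). One then needs Neeman's theorem on complexes of projective modules \cite{N2}, with its proof carried over to small categories.

Later work has put the result into broader settings. Saor\'\i n and \v S\v tov\'\i\v cek \cite{SS} approach well generation through filtrations and the small object argument in exact categories. Positselski and \v S\v tov\'\i\v cek \cite{PS} use contraderived categories to show that $\Htp(\Add X)$ is well generated for any object $X$ of an accessible additive category with coproducts. Slaftsos \cite{Sl} treats $Q$-shaped homotopy categories.

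\smallskip

Our proof uses none of these results. From outside we take only the standard description of $\B$ by flat functors and K\"onig's inequality for cardinals. Three observations do the rest.

First, the property of a complex that each small subset lies in a small subcomplex belonging to $\Loc\clS$ passes to coproducts and mapping cones. This settles local well generation (Section~\ref{sec:local}).

Second, if $\B=\Add X$, then the identity of any object is the sum of a map with small image and a map killing a prescribed small subset. Applied to a tree module, this splits the colimit of any chain, and so flat functors are projective (Section~\ref{sec:fin-acc}). Tree modules are a known tool. They go back to work of Eklof, Mekler and Shelah, and the version we need follows Sl\'avik and Trlifaj \cite{ST} and \v Saroch \cite{Sa}; see the survey \cite{Tr}. We prove the little that we use about them.

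Third, the hard step in Neeman's theorem, that pure acyclic complexes of projectives are contractible, is immediate once all flat functors are projective. Generators can then be written down and checked directly (Section~\ref{sec:well-gen}).

\section{Preliminaries}
\label{sec:prelim}

Let $\T$ be a triangulated category with coproducts. By a \emph{localizing subcategory} we mean a full triangulated subcategory closed under isomorphisms and coproducts, and $\Loc\clS$ is the least one containing $\clS$. As in \cite{St}, we use Krause's form \cite{Kr2} of Neeman's definition.

\begin{defn}
For an infinite regular cardinal $\kappa$, we call $\T$ \emph{$\kappa$--well generated} if some set $\G$ of objects has the following properties.
\begin{enumerate}
\item[(W1)] An object $X$ with $\T(Y,X)=0$ for all $Y\in\G$ is zero.
\item[(W2)] Each map $Y\to\coprod_{i\in I}X_i$ with $Y\in\G$ factors through a subcoproduct with fewer than $\kappa$ terms.
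\item[(W3)] Each such map also factors through $\coprod f_i\colon\coprod Y_i\to\coprod X_i$ for suitable maps $f_i\colon Y_i\to X_i$ with $Y_i\in\G$.
\end{enumerate}
\emph{Well generated} means $\kappa$--well generated for some $\kappa$. We call $\T$ \emph{locally well generated} if $\Loc\clS$ is well generated whenever $\clS$ is a set.
\end{defn}

The case $\kappa=\aleph_0$ is \emph{compact generation}: there is a set $\G$ satisfying (W1) such that $\T(Y,-)$ preserves coproducts for all $Y\in\G$.

\smallskip

We write $\Htp(\B)$ for the homotopy category of cochain complexes over an additive category $\B$. If $\B$ has coproducts, those of $\Htp(\B)$ are formed degreewise. The usual comparison argument for resolutions will be needed in the following form.

\begin{lem}\label{lem:comparison}
A chain map $f\colon Y\to X$ is null-homotopic in each of the following cases:
\begin{enumerate}
\item $X^n=0$ for $n\gg0$, and $\Hom(Y^n,X)$ is exact for all $n$;
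\item $Y^n=0$ for $n\ll0$, and $\Hom(Y,X^n)$ is exact for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) we find $s^n\colon Y^n\to X^{n-1}$ with $f^n=ds^n+s^{n+1}d$ by descending induction, starting with $s^n=0$ for $n\gg0$. The equation in degree $n+1$ gives $d(f^n-s^{n+1}d)=(f^{n+1}-ds^{n+1})d=0$, so $s^n$ exists by exactness. Case (2) is dual.
\end{proof}

Let $\A$ be a small additive category. A \emph{module} is an additive functor from $\A^{\mathrm{op}}$ to abelian groups, and $\ModA$ is the category of modules. The \emph{elements} of a module $M$ are those of the disjoint union of the groups $M(A)$, $A\in\A$, and $|M|$ is their number. The elements of a complex are those of its components. A \emph{free} module is a direct sum of representable ones, and their identity morphisms form its \emph{basis}.

A module is \emph{flat} if it is a directed colimit of finitely generated projective modules. Equivalently, every map to it from a finitely presented module factors through a finitely generated projective module \cite[\S1.3]{CB}. It follows that the category $\FlatA$ of flat modules contains the projective modules and is closed under direct sums and directed colimits.

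\section{Pure semisimplicity}
\label{sec:pss}

Let $\B$ be an additive category with coproducts. For $X\in\B$, let $\Add X$ consist of the retracts of coproducts of copies of $X$. Following \cite{St}, we call $\B$ \emph{pure semisimple} if $\B=\Add X$ for some $X$. Condition (W1) alone forces this to happen.

\begin{prop}\label{prop:necessary}
If some set $\G$ of objects of $\Htp(\B)$ satisfies \textup{(W1)}, then $\B$ is pure semisimple.
\end{prop}

\begin{proof}
Let $X$ be the coproduct of all components of all complexes in $\G$. Given $Z\in\B$, we build a complex
\[
R\colon\qquad \cdots\longrightarrow R^{-1}\longrightarrow R^0\longrightarrow R^1=Z\longrightarrow 0\longrightarrow\cdots
\]
from right to left. For $n\le0$, take one copy of $X$ for each $g\colon X\to R^{n+1}$ with $d^{n+1}g=0$. Let $R^n$ be the coproduct of these copies, and let $d^n$ have the maps $g$ as its components.

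By construction $\Hom(X,R)$ is exact. Hence so is $\Hom(Y^n,R)$ for all $Y\in\G$ and all $n$. By Lemma~\ref{lem:comparison}(1) and (W1), the complex $R$ is contractible. In degree $1$ a contraction gives $1_Z=d^0s^1$, so $Z$ is a retract of $R^0$.
\end{proof}

\begin{rem}
The same conclusion is reached in \cite[Theorem 2.5]{St} under the hypothesis $\Htp(\B)=\Loc\G$. Related statements are \cite[Theorem C]{Sl} and, on the dual side, the main result of \cite{Mo}.
\end{rem}

\section{Local well generation}
\label{sec:local}

In this section $\B$ is a full subcategory of $\ModA$ closed under isomorphisms and direct sums, and $\kappa$ is an uncountable regular cardinal. A complex is \emph{${<}\kappa$--generated} if each of its components is generated by fewer than $\kappa$ elements. Then fewer than $\kappa$ elements generate all the components together. Up to isomorphism, such complexes form a set.

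\begin{defn}
Let $\clL$ be a localizing subcategory of $\Htp(\B)$. A complex $X$ over $\B$ is \emph{$(\clL,\kappa)$--exhausted} if every set of fewer than $\kappa$ elements of $X$ lies in a ${<}\kappa$--generated subcomplex which belongs to $\clL$. We denote by $\clL_\kappa$ a set of representatives for the ${<}\kappa$--generated complexes in $\clL$.
\end{defn}

The next lemma adapts the argument of \cite[Lemma 3.3]{St} to this notion.

\begin{lem}\label{lem:exhausted}
If every object of $\clL$ is homotopy equivalent to an $(\clL,\kappa)$--exhausted complex, then $\clL_\kappa$ satisfies \textup{(W2)} and \textup{(W3)} in $\clL$.
\end{lem}

\begin{proof}
Consider a chain map $f\colon Y\to\bigoplus_{i\in I}X_i$ with $Y\in\clL_\kappa$ and $X_i\in\clL$. We may assume that all $X_i$ are exhausted. Fix a set $E$ of fewer than $\kappa$ generators of $Y$. Each element of $f(E)$ has finite support in $I$, which gives (W2). For each $i$, the $i$-th coordinates of the elements of $f(E)$ lie in a ${<}\kappa$--generated subcomplex $Y_i\subseteq X_i$ belonging to $\clL$. Then $f(Y)\subseteq\bigoplus_iY_i$, which gives (W3).
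\end{proof}

\begin{thm}\label{thm:local}
Let $\clS$ be a set of ${<}\kappa$--generated complexes over $\B$. Then $\clL=\Loc\clS$ is $\kappa$--well generated. In particular, $\Htp(\B)$ is locally well generated.
\end{thm}

\begin{proof}
The members of $\clS$ are $(\clL,\kappa)$--exhausted, and shifts of exhausted complexes are exhausted. We check the same for direct sums and mapping cones. In both cases $E$ denotes a set of fewer than $\kappa$ elements of the complex in question.

Let $X=\bigoplus_{i\in I}X_i$ with all $X_i$ exhausted. Then $E$ is supported on some $J\subseteq I$ with $|J|<\kappa$. For $i\in J$, choose a ${<}\kappa$--generated subcomplex $X_i'\subseteq X_i$ in $\clL$ containing the $i$-th coordinates of $E$. The subcomplex $\bigoplus_{i\in J}X_i'$ contains $E$, belongs to $\clL$, and is ${<}\kappa$--generated because $\kappa$ is regular.

Let $u\colon X\to Y$ be a chain map between exhausted complexes. Its cone has components $X^{n+1}\oplus Y^n$. Choose a ${<}\kappa$--generated subcomplex $X'\subseteq X$ in $\clL$ containing the $X$-coordinates of $E$. Next choose a ${<}\kappa$--generated subcomplex $Y'\subseteq Y$ in $\clL$ containing the $Y$-coordinates of $E$ and the images under $u$ of fewer than $\kappa$ generators of $X'$. Then $u$ restricts to $X'\to Y'$. The cone of this restriction is a ${<}\kappa$--generated subcomplex of the cone of $u$ which contains $E$ and belongs to $\clL$.

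Thus the complexes homotopy equivalent to exhausted ones form a localizing subcategory containing $\clS$, and therefore containing $\clL$. Lemma~\ref{lem:exhausted} gives (W2) and (W3) for $\clL_\kappa$.

For (W1), suppose that $X\in\clL$ receives no nonzero morphism from $\clL_\kappa$. The objects $Z$ with $\Htp(\B)(Z[n],X)=0$ for all $n$ form a localizing subcategory containing $\clS$. It contains $X$, so $X=0$.

Finally, any set of complexes consists of ${<}\kappa$--generated ones if $\kappa$ is large enough.
\end{proof}

\begin{rem}
Approximating objects of $\Loc\clS$ by small objects of $\Loc\clS$ is also the idea behind the localization theorems in \cite{N,Kr}. The saving here comes from doing it with actual subcomplexes, before passing to homotopy classes.
\end{rem}

\section{Finitely accessible additive categories}
\label{sec:fin-acc}

An additive category $\B$ is \emph{finitely accessible} if it has filtered colimits, and all its objects are filtered colimits of objects from some set of finitely presentable ones. Let $\A$ be a skeleton of the subcategory of finitely presentable objects. By \cite[\S1.4]{CB}, the functor
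\begin{equation}\label{eq:yoneda}
\B\longrightarrow\ModA,\qquad B\longmapsto\B(-,B)|_{\A}
\end{equation}
is an equivalence onto $\FlatA$. We identify $\B$ with $\FlatA$ from now on. Theorem~\ref{thm:local} then contains the first half of the main result.

\begin{thm}\label{thm:main-local}
The homotopy category of complexes over a finitely accessible additive category is locally well generated. \qed
\end{thm}

For the second half we have to understand what pure semisimplicity says about flat modules. Steps 1 and 2 below are the tree module construction; compare \cite{Sa,Tr}.

\begin{lem}\label{lem:tree}
Assume that $\FlatA=\Add X$. Let $(P_\alpha,\ f_{\beta\alpha}\colon P_\alpha\to P_\beta)$ be a direct system of projective modules indexed by a limit ordinal $\theta$. Then its colimit $F$ is projective.
\end{lem}

\begin{proof}
Put $P=\bigoplus_{\alpha<\theta}P_\alpha$, and let $p\colon P\to F$ be given by the colimit maps $f_\alpha\colon P_\alpha\to F$. We will show that $p$ splits.

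\smallskip\noindent
\emph{Step 1: a tree with many branches.}
Let $\kappa$ be an infinite cardinal bounding $|\theta|$, $|X|$ and all $|P_\alpha|$. Choose cardinals $\lambda_\beta$, $\beta<\theta$, recursively so that $\lambda_\beta>\kappa\cdot|\Lambda_\beta|$, where $\Lambda_\beta$ is the set of sequences $\prod_{\gamma<\beta}\lambda_\gamma$. Put $\Lambda=\prod_{\beta<\theta}\lambda_\beta$. K\"onig's inequality \cite[Theorem 5.10]{Je} says that $\sum\mu_i<\prod\lambda_i$ whenever $\mu_i<\lambda_i$ for all $i$. Hence
\[
\mu:=\sum_{\beta<\theta}\kappa\cdot|\Lambda_\beta|<|\Lambda|.
\]
We call the members of $\Lambda$ \emph{branches}, and those of $\Lambda_{\alpha+1}$ \emph{nodes of level $\alpha$}. A branch $\eta$ passes through the nodes $\eta_\alpha=\eta|_{\alpha+1}$. If $\delta$ is the first ordinal at which two branches $\eta\ne\nu$ differ, then $\eta_\alpha=\nu_\alpha$ exactly for $\alpha<\delta$.

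Let $V$ be the product of a family of modules having one copy of $P_\alpha$ for each node of level $\alpha$, for all $\alpha<\theta$. Define
\[
e_{\eta,\alpha}\colon P_\alpha\longrightarrow V
\]
to have component $f_{\gamma\alpha}$ at $\eta_\gamma$ for $\alpha\le\gamma<\theta$, and zero at all other nodes. We record two facts.
\begin{enumerate}
\item[(a)] If $\alpha$ is the least index with $x_\alpha\neq0$ in a finite sum $\sum_\beta e_{\eta,\beta}(x_\beta)$, then this sum has coordinate $x_\alpha$ at $\eta_\alpha$. So the maps $e_{\eta,\alpha}$ combine to an isomorphism $e_\eta$ from $P$ onto a submodule $L_\eta\subseteq V$.
\item[(b)] For $\alpha<\beta<\theta$, the map
\[
h_{\eta,\alpha,\beta}=e_{\eta,\alpha}-e_{\eta,\beta}f_{\beta\alpha}
\]
has component $f_{\gamma\alpha}$ at $\eta_\gamma$ for $\alpha\le\gamma<\beta$, and zero elsewhere. So it depends on $\eta$ only through $\eta|_\beta\in\Lambda_\beta$. Consequently, the union $D$ of the images of all these maps has at most $\mu$ elements.
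\end{enumerate}

\smallskip\noindent
\emph{Step 2: the module $L=\sum_{\eta\in\Lambda}L_\eta$ is flat.}
It suffices to show that $L_J=\sum_{\nu\in J}L_\nu$ is projective for each finite nonempty $J\subseteq\Lambda$. For one branch this is (a). Suppose it holds for $J$, and let $\eta\notin J$. Choose $\nu\in J$ for which the first ordinal $\delta$ where $\eta$ and $\nu$ differ is largest. For $\alpha<\delta$ we have $h_{\eta,\alpha,\delta}=h_{\nu,\alpha,\delta}$ by (b), so $\Img e_{\eta,\alpha}\subseteq L_\nu+\Img e_{\eta,\delta}$. Therefore
\[
L_{J\cup\{\eta\}}=L_J+e_\eta\Bigl(\bigoplus_{\alpha\ge\delta}P_\alpha\Bigr).
\]
Elements of $L_J$ vanish at all nodes $\eta_\alpha$ with $\alpha\ge\delta$. By (a) the sum is direct, and so $L_{J\cup\{\eta\}}$ is projective.

\smallskip\noindent
\emph{Step 3: projection to a branch.}
Let $q_\eta\colon V\to V$ keep the coordinates at the nodes of $\eta$ and replace all others by zero. Then $q_\eta e_{\eta,\alpha}=e_{\eta,\alpha}$. If $\nu\neq\eta$ first differs from $\eta$ at $\delta$, then $q_\eta e_{\nu,\alpha}$ equals $h_{\eta,\alpha,\delta}$ for $\alpha<\delta$, and is zero otherwise. Hence $q_\eta(L)\subseteq L_\eta$, and the map $c_\eta=p\,e_\eta^{-1}q_\eta\colon L\to F$ satisfies
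\begin{equation}\label{eq:c}
c_\eta e_{\eta,\alpha}=f_\alpha,\qquad c_\eta(L_\nu)=0\quad\text{for }\nu\ne\eta .
\end{equation}

\smallskip\noindent
\emph{Step 4: the splitting.}
By Step 2 there are maps $j\colon L\to X^{(I)}$ and $r\colon X^{(I)}\to L$ with $rj=1_L$. By (b), we have $j(D)\subseteq X^{(I_0)}$ for some $I_0\subseteq I$ with $|I_0|\le\mu$. Let $\pi$ be the projection of $X^{(I)}$ onto $X^{(I_0)}$, and put
\[
a=r\pi j,\qquad b=1_L-a.
\]
Then $|\Img a|\le\mu$ and $b(D)=0$.

Each element of $\Img a$ lies in a sum of finitely many $L_\nu$. As $\mu<|\Lambda|$, there is a branch $\eta$ with $\Img a\subseteq\sum_{\nu\ne\eta}L_\nu$, and then $c_\eta a=0$ by \eqref{eq:c}. Since $b(D)=0$, we have $be_{\eta,\alpha}=be_{\eta,\beta}f_{\beta\alpha}$ for $\alpha<\beta$. So there is a map $s\colon F\to L$ with $sf_\alpha=be_{\eta,\alpha}$ for all $\alpha$. Now
\[
c_\eta sf_\alpha=c_\eta(1_L-a)e_{\eta,\alpha}=f_\alpha
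\]
for all $\alpha$, that is, $c_\eta s=1_F$. As $c_\eta$ factors through $p$, the map $p$ splits.
\end{proof}

We recover the part of \cite[Proposition 4.4]{St} that the main theorem needs. The passage from chains to directed sets is Iwamura's classical argument; see \cite[1.6 and 1.7]{AR}.

\begin{prop}\label{prop:perfect}
The category $\FlatA$ is pure semisimple if and only if all flat modules are projective.
\end{prop}

\begin{proof}
If flat modules are projective, the direct sum of the representable modules is an additive generator.

Conversely, let $\FlatA=\Add X$. We prove by induction on $\theta=|I|$ that the colimit of a system $(Q_i)_{i\in I}$ of projective modules over a directed set $I$ is projective. If $I$ is finite, it has a greatest element and there is nothing to prove.

Otherwise $I=\{i_\alpha\mid\alpha<\theta\}$ is the union of an increasing chain $(I_\alpha)_{\alpha<\theta}$ of directed subsets of cardinality less than $\theta$. Indeed, for $\theta=\aleph_0$ take finite subsets having a greatest element. For $\theta>\aleph_0$, close $\{i_\beta\mid\beta\le\alpha\}$ under a fixed binary operation choosing upper bounds. The modules $P_\alpha=\varinjlim_{i\in I_\alpha}Q_i$ are projective by induction, and $\varinjlim_{i\in I}Q_i=\varinjlim_{\alpha<\theta}P_\alpha$ is projective by Lemma~\ref{lem:tree}.
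\end{proof}

\section{Which homotopy categories are well generated?}
\label{sec:well-gen}

It remains to exhibit generators when $\B=\FlatA$ is pure semisimple. One test for contractibility will serve for both the countably generated and the compact generators.

\begin{lem}\label{lem:contractible}
Assume that all flat modules are projective. Let $X$ be a complex of flat modules such that $\Hom(M,X)$ is exact for each finitely presented module $M$. Then $X$ is contractible.
\end{lem}

\begin{proof}
Taking $M$ representable shows that $X$ is exact. Let $Z^n\subseteq X^n$ be the module of cycles. Every map from a finitely presented module to $Z^n$ factors through the flat module $X^{n-1}$, and hence through a finitely generated projective module. So $Z^n$ is flat, and therefore projective. All the sequences $0\to Z^{n-1}\to X^{n-1}\to Z^n\to0$ split, which means that $X$ is contractible.
\end{proof}

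The compact generators will be those of J\o rgensen \cite{Jo}, which also appear in \cite{HJ,N2}.

\begin{lem}\label{lem:compact}
Assume that $\B$ has products. For each finitely presented module $M$ there are a complex $P_M$ over $\B$ and an isomorphism
\[
\Htp(\B)(P_M,X)\cong H^0\Hom(M,X),
\]
natural in $X\in\Htp(\B)$.
\end{lem}

\begin{proof}
The functor \eqref{eq:yoneda} preserves products, so products of flat modules are flat. Consider all maps $M\to Q$, with $Q$ in a representative set of finitely generated projective modules. The resulting map from $M$ to the product of their targets factors through a finitely generated projective module $P^0$. Then every map from $M$ to a flat module factors through $M\to P^0$.

The cokernel of $M\to P^0$ is finitely presented, so we can repeat the construction. This gives a complex
\[
C\colon\qquad \cdots\longrightarrow0\longrightarrow M\longrightarrow P^0\longrightarrow P^1\longrightarrow\cdots
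\]
such that $\Hom(C,W)$ is exact for every flat $W$. Let $P_M$ be its part $P^0\to P^1\to\cdots$, and regard $M$ as a complex concentrated in degree $0$. Then $C$ is the cone of $M\to P_M$. By Lemma~\ref{lem:comparison}(2), all chain maps from shifts of $C$ to complexes over $\B$ are null-homotopic. Hence, for $X\in\Htp(\B)$, the map $M\to P_M$ induces an isomorphism
\[
\Htp(\B)(P_M,X)\cong\Htp(\ModA)(M,X)=H^0\Hom(M,X).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For a finitely accessible additive category $\B$, consider the conditions:
\begin{enumerate}
\item $\Htp(\B)$ is well generated;
\item $\Htp(\B)$ is $\aleph_1$--well generated;
\item $\B$ is pure semisimple;
\item $\Htp(\B)$ is compactly generated.
\end{enumerate}
The first three are always equivalent. All four are equivalent if $\B$ has products.
\end{thm}

\begin{proof}
Each of (2) and (4) implies (1) by definition, and $(1)\implies(3)$ is Proposition~\ref{prop:necessary}. Assume (3) from now on. By Proposition~\ref{prop:perfect}, the objects of $\B=\FlatA$ are the projective modules.

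$(3)\implies(2)$. Put $\clL=\Htp(\B)$. Kaplansky's closure argument \cite{Kap} shows as follows that every complex $X$ over $\B$ is $(\clL,\aleph_1)$--exhausted. Write each $X^n$ as the image of an idempotent endomorphism $e$ of a free module $G^n$, and fix bases. Given a countable set $E$ of elements of $X$, choose a countable set $B_0$ of basis elements whose span contains $E$. Recursively, choose a countable set $B_{k+1}\supseteq B_k$ of basis elements whose span contains $e(x)$ and $de(x)$ for all $x\in B_k$. The span $H$ of $\bigcup_kB_k$ is a countably generated free graded module, stable under $e$ and $de$. Hence $eH=H\cap X$ is a subcomplex of $X$ which contains $E$ and has countably generated projective components. By Lemma~\ref{lem:exhausted}, the set $\clL_{\aleph_1}$ satisfies (W2) and (W3).

For (W1), suppose that $X$ receives no nonzero morphism from $\clL_{\aleph_1}$. Let $M$ be finitely presented, and let $u\colon M\to X^n$ satisfy $du=0$. By the previous paragraph, $u$ takes its values in a countably generated subcomplex $Y\subseteq X$ with projective components. The inclusion $Y\to X$ is of the form $ds+sd$, and so $u=dsu$. Thus $\Hom(M,X)$ is exact, and $X$ is contractible by Lemma~\ref{lem:contractible}.

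$(3)\implies(4)$, when $\B$ has products. Let $\G$ consist of all shifts of the complexes $P_M$ from Lemma~\ref{lem:compact}, with $M$ in a representative set of finitely presented modules. Since $\Hom(M,-)$ preserves direct sums, $\Htp(\B)(P_M,-)$ preserves coproducts. If $X$ receives no nonzero morphism from $\G$, then all the complexes $\Hom(M,X)$ are exact. So $X$ is contractible by Lemma~\ref{lem:contractible}, and $\G$ satisfies (W1).
\end{proof}

We close by noting that the classical meaning of pure semisimplicity comes out of the same argument.

\begin{expl}
Let $\B=\ModR$ for a ring $R$. Under \eqref{eq:yoneda}, the projective $\A$--modules correspond to the summands of direct sums of finitely presented $R$--modules. Proposition~\ref{prop:perfect} therefore says that $\ModR$ has an additive generator exactly when all right $R$--modules are pure projective, that is, when $R$ is right pure semisimple. By Theorem~\ref{thm:main}, this is equivalent both to well generation and to compact generation of $\Htp(\ModR)$, as in \cite[Propositions 2.2 and 2.6]{St}.
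\end{expl}

\end{document}
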